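\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dxy}{\delta_{x,y}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Gradient regularity for the fractional $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector-valued weak solutions of $(-\Delta_p)^su=0$ in open subsets of $\R^n$ for $p>2$. We prove a nonlocal counterpart of Uhlenbeck's theorem: if $s<\frac12-\frac np$, then the gradient exists and is H\"older continuous everywhere, and the solution is smooth when $p$ is even. Everywhere gradient regularity is also obtained for every $p>2$ when $s$ is small, and for every $s\in(0,1)$ when $p$ is close to $2$. For all $s\ne1-\frac2p$ we prove partial regularity. The main new tool is a three-point inequality that replaces the missing comparison principle.
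\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
We are concerned with the gradient regularity of maps $u:\R^n\to\R^N$ that solve the \emph{fractional $p$-Laplace system}
\begin{equation}\label{eq:main}
(-\Delta_p)^su(x):=(1-s)\,\mathrm{P.V.}\!\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy=0
\end{equation}
in an open set $\Omega\subset\R^n$. Throughout, $n,N\ge1$, $s\in(0,1)$ and $p>2$.

For the local system $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, the work of Uhlenbeck \cite{Uhl} gives two conclusions: solutions belong to $W^{\alpha,p}_\loc$ for all $\alpha<1+\frac2p$, and their gradient is H\"older continuous. Diening, Kim, Lee and Nowak \cite{DKLN} found the nonlocal counterpart of the first conclusion,
\begin{equation}\label{eq:DKLN}
u\in W^{\alpha,p}_\loc(\Omega)\quad\text{for all }\alpha<\min\Big\{s+\frac2p,\ \frac{sp}{p-2}\Big\},
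\end{equation}
and their proof covers systems. To our knowledge, counterparts of the second conclusion are available only for $N=1$.

The case $N\ge2$ presents two obstacles. The scalar proofs rest on the comparison principle and on a scalar equation for each partial derivative, and systems have neither. Moreover, the structure used by Uhlenbeck is absent. By the argument of \cite{BBM}, the energy of \eqref{eq:main} tends as $s\to1$ to a multiple of
\[
\int_\Omega\int_{\mathbb S^{n-1}}|\nabla u(x)\,\omega|^p\,d\omega\,dx .
\]
For $n,N\ge2$ this energy density is not a function of $|\nabla u|$. For instance, for $p=4$ it is a multiple of $|\nabla u|^4+2|\nabla u^{\mathsf T}\nabla u|^2$. Minimizers of general convex vectorial functionals can be singular, see \cite{SY,MS}.

The aim of this paper is to show that everywhere gradient regularity nevertheless holds for \eqref{eq:main} in several ranges of $(s,p)$, for all $n$ and $N$ and without any smallness assumption on the solution.

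\subsection{Setup}
The tail space $L^{p-1}_{sp}(\R^n)$ consists of all measurable $u:\R^n\to\R^N$ with $\int_{\R^n}|u|^{p-1}(1+|y|)^{-n-sp}\,dy<\infty$. We omit the target $\R^N$ from the notation for function spaces and write
\[
A(X)=|X|^{p-2}X,\qquad K(h)=|h|^{-n-sp},\qquad \dxy u=u(x)-u(y).
\]

\begin{definition}[Weak solutions]
A map $u\in W^{s,p}_\loc(\Omega)\cap L^{p-1}_{sp}(\R^n)$ is a weak solution of \eqref{eq:main} if
\[
\int_{\R^n}\int_{\R^n}A(\dxy u)\cdot\dxy\psi\;K(x-y)\,dx\,dy=0
\]
for every $\psi\in W^{s,p}(\R^n)$ with compact support in $\Omega$.
\end{definition}

Three exponents appear repeatedly:
\[
\alpha_p=\min\{1,p-2\},\qquad\gamma_*=\frac{sp}{p-2},\qquad q_p=\frac{2p}{p-2\sqrt{p-1}}>2 .
\]

\subsection{Main results}
We begin with our principal result.

\begin{theorem}[Everywhere regularity]\label{thm:full}
There is $s_0=s_0(n,p)>0$ such that the following holds. Assume that one of the conditions
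\[
\textup{(a)}\ \ s<\frac12-\frac np,\qquad
\textup{(b)}\ \ s<\frac{p-2}{p}\Big(1-\frac n{q_p}\Big),\qquad
\textup{(c)}\ \ s<s_0
\]
is satisfied. Then every weak solution of \eqref{eq:main} belongs to $C^{1,\alpha_p}_\loc(\Omega)$. If $p$ is an even integer, then it belongs to $C^\infty(\Omega)$.
\end{theorem}

\begin{remark}[Range of parameters]
None of the conditions involves $N$. Condition (a) covers every $s<\frac12$ once $p>\frac{2n}{1-2s}$. For $n\le3$, conditions (a) and (b) together cover all $p\ge3$ and $s\le\frac14$: use (b) for $p\le12$ and (a) for $p>12$.
\end{remark}

Case (a) rests on an estimate with an explicit constant, which is independent of $N$ and remains bounded as $p\to\infty$.

\begin{theorem}[Uniform H\"older estimate]\label{thm:half}
Let $\theta:=2s+\frac{2n}p<1$ and let $u\in L^\infty(\R^n)$ be a weak solution of \eqref{eq:main}. If $B_{2r}(x_0)\Subset\Omega$, then
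\[
|u(x)-u(y)|\le\frac{\osc_{\R^n}u}{\sqrt{1-\theta}}\Big(\frac{|x-y|}{r}\Big)^{1/2}\qquad\text{for all }x,y\in B_r(x_0),
\]
where $\osc_{\R^n}u$ is the diameter of the essential range of $u$.
\end{theorem}

Near $p=2$, every order $s$ can be treated.

\begin{theorem}[Nearly quadratic growth]\label{thm:near}
Let $0<\alpha<s<1$. There is $\epsilon_0=\epsilon_0(n,N,s,\alpha)>0$ such that for $2<p<2+\epsilon_0$ every weak solution of \eqref{eq:main} belongs to $C^{1,\alpha}_\loc(\Omega)$.
\end{theorem}

For general parameters we obtain regularity outside a closed set.

\begin{theorem}[Partial regularity]\label{thm:partial}
Let $u$ be a weak solution of \eqref{eq:main}.

\textbf{In case of $sp<p-2$:} There is a relatively closed set $\Sigma\subset\Omega$ with
\[
\dim_{\mathcal H}\Sigma\le n-2+\frac{2sp}{p-2}<n
\]
such that $u\in C^{1,\alpha_p}_\loc(\Omega\setminus\Sigma)$. Here $\Sigma$ is empty if the bound is negative. If $p$ is an even integer, then $u\in C^\infty(\Omega\setminus\Sigma)$.

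\textbf{In case of $sp>p-2$:} For each $\alpha\in(0,s+\frac2p-1)$ there is a relatively closed, nowhere dense set $\Sigma\subset\Omega$ such that $u\in C^{1,\alpha}_\loc(\Omega\setminus\Sigma)$ and $\nabla u=0$ a.e.\ on $\Sigma$.
\end{theorem}

\begin{remark}[What is not proved]
We do not decide whether singular points can occur outside the ranges of Theorems \ref{thm:full} and \ref{thm:near}. The cases $p<2$ and $sp=p-2$ are not treated. Our gradient results are qualitative, and no stability as $s\to1$ is claimed.
\end{remark}

\subsection{Previous results}
For $N=1$, H\"older continuity was proved in \cite{DKP}, higher Sobolev and H\"older regularity in \cite{BL,BLS,BDLMS,DKLN}, and Lipschitz continuity for $sp>p-2$ in \cite{BT,BS}. Giovagnoli, Jesus and Silvestre \cite{GJS} established $C^{1,\alpha}$ regularity for $2\le p<\frac2{1-s}$. Zhang \cite{Zha} did so for bounded solutions when $p<2$ and $sp>p-1$.

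Much less is known for $N\ge2$. Besides \eqref{eq:DKLN}, local boundedness was proved in \cite{BDNS}, and H\"older continuity for $sp=n$ appears in \cite{KNS}. Partial gradient regularity for nonlocal systems with quadratic growth is developed in \cite{DMN}. We are not aware of an earlier result on gradient continuity for \eqref{eq:main} with $n,N\ge2$, even in the sense of partial regularity.

\subsection{Technical approach and novelties}
As in \cite{DKLN}, we separate the long-range interactions from the rest of the operator. There they are treated as a right-hand side. We keep them as a strongly monotone term of order zero. If $sp<p-2$ and $u\in C^\gamma$ with $\gamma>\gamma_*$, this term dominates the linearized operator, and gradient regularity follows by absorption. The difficulty is to pass the exponent $\gamma_*$ without a maximum principle.

The main novelty is the following observation, stated here formally. Subtracting the equations at two points $x,x'$ produces a third point $y$ such that, possibly after exchanging $x$ and $x'$,
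\[
|u(x)-u(x')|^2\le|u(x')-u(y)|^2\Big(1-\frac{|x-y|^\theta}{|x'-y|^\theta}\Big),\qquad\theta=2s+\frac{2n}p .
\]
For $\theta<1$, this is a maximum principle for the $C^{1/2}$ quotient of $u$. It can be viewed as a finite-$p$ relative of Minty's theorem \cite{Min} on extending $\frac12$-H\"older maps into Hilbert spaces.

The other ingredients adapt known ideas. Comparing a minimizer with localized translates goes back to Savar\'e \cite{Sav}; we localize by inner variations. Condition (b) comes from a Cordes-type argument in the spirit of \cite{KM}. For $sp>p-2$ we use the blow-up method of partial regularity theory \cite{Eva}, combined with a Liouville theorem as in \cite{Ser}.

\subsection{Outline}
Sections \ref{sec:pre} and \ref{sec:loc} contain auxiliary facts and the localization. The three-point inequality and Theorem \ref{thm:half} are proved in Section \ref{sec:three}. Section \ref{sec:diff} provides two Sobolev estimates. Sections \ref{sec:low} and \ref{sec:high} treat the gradient for $sp<p-2$ and $sp>p-2$, respectively.

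\section{Preliminaries}\label{sec:pre}
Constants denoted by $c$ depend only on $n,s,p$ and the exponents under consideration. Constants denoted by $C$ may also depend on the solution. We write $B_r=B_r(0)$, $(g)_B=\fint_Bg\,dx$, $\delta_zg(x)=g(x+z)-g(x)$ and $A_q(X)=|X|^{q-2}X$. In double integrals, $K$ stands for $K(x-y)\,dx\,dy$.

\begin{lemma}\label{lem:elem}
Let $q\ge2$ and $X,Y\in\R^N$ with $X\neq Y$.
\begin{enumerate}
\item $|A_q(X)-A_q(Y)|\eqsim(|X|+|Y|)^{q-2}|X-Y|$.
\item The angle between $A_q(X)-A_q(Y)$ and $X-Y$ is at most $\arcsin(1-\frac2q)$. Hence $(A_q(X)-A_q(Y))\cdot(X-Y)\eqsim(|X|+|Y|)^{q-2}|X-Y|^2$.
\item $|Y|^p-|X|^p-pA(X)\cdot(Y-X)\ge\frac1c|Y-X|^p$.
\item $|DA(X)-DA(Y)|\le c(|X|+|Y|)^{p-2-\alpha_p}|X-Y|^{\alpha_p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (2) is not entirely standard. Put $Z=X-Y$. Then $A_q(X)-A_q(Y)=MZ$, where $M=\int_0^1DA_q(Y+tZ)\,dt$ is symmetric with eigenvalues in $[m,(q-1)m]$ for $m=\int_0^1|Y+tZ|^{q-2}dt$. Therefore $|MZ-\frac q2mZ|\le(1-\frac2q)|\frac q2mZ|$.
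\end{proof}

By (3), every weak solution $u$ and every test function $\psi$ satisfy
\begin{equation}\label{eq:min}
[\psi]^p_{W^{s,p}(\R^n)}\le c\iint\big(|\dxy(u+\psi)|^p-|\dxy u|^p\big)K .
\end{equation}
We also use that weak solutions belong to $L^\infty_\loc(\Omega)$, which is proved in \cite{BDNS}.

\begin{lemma}\label{lem:alg}
Let $2\le q<q_p$, let $u,v$ be maps into $\R^N$, and let $\eta\ge0$ be a function. Put
\[
a=A(\dxy u+\dxy v)-A(\dxy u),\qquad\cM=(|\dxy u|+|\dxy v|)^{p-2},
\]
and $W=|v(x)|+|v(y)|$. Then
\[
a\cdot\dxy\big(\eta^2A_q(v)\big)\ge\tfrac1c\max\{\eta(x),\eta(y)\}^2\cM W^{q-2}|\dxy v|^2-c\,\cM W^q|\dxy\eta|^2 .
\]
For $q=2$ the constant remains bounded as $p\to2$.
\end{lemma}
\begin{proof}
Let $b=\dxy A_q(v)$. The condition $q<q_p$ says precisely that $\arcsin(1-\frac2p)+\arcsin(1-\frac2q)<\frac\pi2$. Comparing both $a$ and $b$ with $\dxy v$ by Lemma \ref{lem:elem}, we get
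\[
a\cdot b\ge\tfrac1c|a||b|\ge\tfrac1c\cM W^{q-2}|\dxy v|^2 .
\]
By symmetry we may assume $\eta(x)\ge\eta(y)$. Then $\dxy(\eta^2A_q(v))$ differs from $\eta(x)^2b$ by at most $2\eta(x)|\dxy\eta|W^{q-1}$. Since $|a|\le c\cM|\dxy v|$, Young's inequality concludes the proof.
\end{proof}

The next two lemmas are well known. See \cite[Lemma 6.1]{Giu} for the first and \cite[Section 2]{BL}, \cite[Section 2]{DKLN} for the second.

\begin{lemma}\label{lem:iter}
Let $m\ge0$ be bounded on $[1,\frac32]$ and let $b,D\geq0$. If $m(r)\le\frac12m(r')+D(r'-r)^{-b}$ whenever $1\le r<r'\le\frac32$, then $m(1)\le c(b)D$.
\end{lemma}

\begin{lemma}\label{lem:emb}
Let $q\ge2$.
\begin{enumerate}
\item $\|\delta_zg\|_{L^q(\R^n)}\le c|z|^s[g]_{W^{s,q}(\R^n)}$ for all $g\in W^{s,q}(\R^n)$.
\item Let $\varsigma\in(0,2)$ and $g\in L^q(B_{r+1})$. If $\|\delta_z^2g\|_{L^q(B_r)}\le D|z|^\varsigma$ for all $|z|\le z_0$, then $g\in W^{\alpha,q}(B_{r/2})$ for every $\alpha\in(0,\varsigma)$. Its norm is bounded by a multiple of $D+\|g\|_{L^q(B_{r+1})}$. For $\alpha>1$ this means $\nabla g\in W^{\alpha-1,q}(B_{r/2})$.
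\end{enumerate}
\end{lemma}

\section{Localization arguments}\label{sec:loc}
We call a weak solution \emph{normalized} if $B_4\Subset\Omega$ and
\[
\Lambda:=\inf_{t\in\R^N}\int_{\R^n\setminus B_4}|t-u(y)|^{p-2}|y|^{-n-sp}\,dy>0 .
\]
We have $\Lambda>0$ as soon as $u$ is not a.e.\ constant outside $B_4$. Indeed, there are then two subsets of $\R^n\setminus B_4$ of positive measure whose images have distance $d>0$, and each $t$ is at distance at least $d/2$ from one of these images.

Constant solutions need no discussion. For any other solution and any $x_0\in\Omega$, the solution $u(x_0+R\,\cdot)$ is normalized for all small $R$. \emph{It therefore suffices to prove local statements near the origin for normalized solutions, and regularity already known near the origin may be assumed on $B_4$.} We use this without further comment.

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $\rho>0$ put $K_\rho(h)=\chi(h/\rho)K(h)$ and
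\begin{align*}
\langle\cA_\rho u,\psi\rangle&=\frac12\iint A(\dxy u)\cdot\dxy\psi\,K_\rho,\\
T_\rho(x,t)&=\int_{\R^n}A(t-u(y))\,(K-K_\rho)(x-y)\,dy .
\end{align*}

\begin{lemma}\label{lem:loc}
Let $u$ be normalized, $M=\|u\|_{L^\infty(B_4)}$ and $\rho\in(0,1]$. Then
\begin{equation}\label{eq:loc}
\cA_\rho u+T_\rho(\cdot,u)=0\quad\text{weakly in }B_2 .
\end{equation}
There is $\lambda>0$, independent of $\rho$, such that
\begin{equation}\label{eq:mono}
(T_\rho(x,t)-T_\rho(x,t'))\cdot(t-t')\ge\lambda|t-t'|^2\qquad\text{for }x\in B_2,\ t,t'\in\R^N .
\end{equation}
On $B_2\times\{|t|\le M\}$ we have $\|T_\rho\|_{C^{1,\alpha_p}}\le C\rho^{-sp-2}$. If $p$ is even, then also $\|T_\rho\|_{C^k}\le C_k\rho^{-sp-k}$ for all $k$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:loc} follows by splitting the kernel and using the symmetry in $x,y$. For $x\in B_2$ and $y\notin B_4$ we have $(K-K_\rho)(x-y)\ge(2|y|)^{-n-sp}$. Thus Lemma \ref{lem:elem}(2) gives \eqref{eq:mono} with $\lambda=\Lambda/c$. Finally,
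\[
\int_{\R^n}(1+|u(y)|)^{p-1}|D^k(K-K_\rho)(x-y)|\,dy\le C_k\rho^{-sp-k}\qquad\text{for }x\in B_2 .
\]
The bounds on $T_\rho$ follow by differentiating under the integral, using Lemma \ref{lem:elem}(4) or, for even $p$, that $A$ is a polynomial.
\end{proof}

\section{The three-point inequality}\label{sec:three}
The following lemma is the algebraic core of the paper.

\begin{lemma}\label{lem:three}
Let $X,Y\in\R^N$ and $\varrho,\varrho'>0$. If
\[
|X-Y|^2>\max\Big\{|Y|^2\Big(1-\frac{\varrho}{\varrho'}\Big),\ |X|^2\Big(1-\frac{\varrho'}{\varrho}\Big)\Big\},
\]
then $\big(\varrho^{-p/2}A(X)-(\varrho')^{-p/2}A(Y)\big)\cdot(X-Y)>0$.
\end{lemma}
\begin{proof}
Put $m=\frac{p-2}2$, $a=|X|^2/\varrho$ and $b=|Y|^2/\varrho'$. Since $2X\cdot(X-Y)=|X-Y|^2+a\varrho-b\varrho'$,
\[
2\varrho^{-p/2}A(X)\cdot(X-Y)=a^m(a-b)+\frac{a^m}{\varrho}\big(|X-Y|^2-b(\varrho'-\varrho)\big).
\]
Add the identity obtained by exchanging $(X,\varrho)$ and $(Y,\varrho')$. Twice the quantity in question then equals
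\[
(a^m-b^m)(a-b)+\frac{a^m}{\varrho}\big(|X-Y|^2-b(\varrho'-\varrho)\big)+\frac{b^m}{\varrho'}\big(|X-Y|^2-a(\varrho-\varrho')\big).
\]
The first term is nonnegative, and both large brackets are positive by assumption. The assumption also forces $X\ne Y$, so that $a+b>0$.
\end{proof}

Weak solutions are not yet known to satisfy \eqref{eq:main} pointwise. We therefore apply Lemma \ref{lem:three} to approximations with bounded kernels.

\begin{lemma}\label{lem:half}
Let $\theta=2s+\frac{2n}p<1$ and let $u$ be a weak solution. Consider the two situations
\begin{enumerate}
\item[(i)] $u\in L^\infty(\R^n)$ and $B\Subset\Omega$ is any ball;
\item[(ii)] $u$ is normalized and $B=B_2$.
\end{enumerate}
Let $d(x)=\operatorname{dist}(x,\partial B)$. Then
\begin{equation}\label{eq:half}
\min\{d(x),d(x')\}\,|u(x)-u(x')|^2\le S_0|x-x'|\qquad\text{for }x,x'\in B,
\end{equation}
where $S_0=(\osc_{\R^n}u)^2/(1-\theta)$ in situation \textup{(i)} and $S_0=C$ in situation \textup{(ii)}.
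\end{lemma}
\begin{proof}
Let $R$ be the radius of $B$. Put $U=\R^n$ in (i) and $U=B_4$ in (ii).

\textbf{Step 1: Approximation.} For $\epsilon\in(0,1)$ let $k_\epsilon(h)=(|h|+\epsilon)^{-n-sp}$. For $w\in L^p(B)$, extended by $u$ outside $B$, define
\[
F_\epsilon(w)=\iint\big(|\dxy w|^p-|\dxy u|^p\big)k_\epsilon(x-y)\,dx\,dy .
\]
The integral converges absolutely because $u\in L^{p-1}_{sp}(\R^n)$. The functional is convex and continuous on $L^p(B)$, and it is coercive by Lemma \ref{lem:elem}(3). Hence it has a minimizer $u_\epsilon$.

We can choose $u_\epsilon$ bounded on $U$ uniformly in $\epsilon$. In (i), compose it with the nearest point projection onto the closed convex hull of the essential range of $u$. This does not increase $F_\epsilon$. In (ii), let
\[
T(x,t)=\int_{\R^n\setminus B_4}A(t-u(y))k_\epsilon(x-y)\,dy,\qquad x\in B .
\]
Here $k_\epsilon(x-y)\eqsim|y|^{-n-sp}$, and $A(t-u(y))\cdot t\ge\frac1c|t|^p-|t||u(y)|^{p-1}$. So there is $L\ge\|u\|_{L^\infty(B_4)}$, independent of $\epsilon$, with $T(x,t)\cdot t\ge0$ for $|t|\ge L$. Project the values of $u_\epsilon|_B$ onto $\{|t|\le L\}$. This increases neither the part of $F_\epsilon$ over $B_4\times B_4$ nor the remaining part.

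In both situations we may thus assume $|u_\epsilon(x)-u_\epsilon(y)|\le\omega$ for all $x,y\in U$. Here $\omega=\osc_{\R^n}u$ in (i) and $\omega=2L$ in (ii). By minimality, for all $x$ in a set $G\subset B$ of full measure,
\begin{equation}\label{eq:EL}
\int_{\R^n}A(u_\epsilon(x)-u_\epsilon(y))k_\epsilon(x-y)\,dy=0 .
\end{equation}

\textbf{Step 2: The estimate for $w=u_\epsilon$.} For distinct $x,x'\in G$ write
\[
v=w(x)-w(x'),\qquad D=\min\{d(x),d(x')\},\qquad\Psi(x,x')=\frac{D|v|^2}{|x-x'|},
\]
and let $S=\sup\Psi$. By \eqref{eq:EL}, the function
\[
I(y)=\big(A(w(x)-w(y))k_\epsilon(x-y)-A(w(x')-w(y))k_\epsilon(x'-y)\big)\cdot v
\]
has integral zero over $\R^n$. In (ii), the proof of Lemma \ref{lem:loc} shows that $T$ satisfies \eqref{eq:mono} and is Lipschitz in $x$ for $|t|\le L$, uniformly in $\epsilon$. Hence
\[
\int_{\R^n\setminus U}I\,dy\ge\lambda|v|^2-C|x-x'||v| .
\]
If the right-hand side is negative, then $|v|\le C|x-x'|$, and so $\Psi(x,x')\le C_1$ with $C_1$ independent of $\epsilon$. Put $C_1=0$ in (i).

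It remains to consider pairs with $\int_UI\,dy\le0$. For such a pair there is $y\in U\setminus\{x,x'\}$ with $y\notin B\setminus G$ and $I(y)\le0$. Let $r=|x-y|$ and $r'=|x'-y|$. Since $\theta p/2=n+sp$, we can apply Lemma \ref{lem:three} with $\varrho=(r+\epsilon)^\theta$ and $\varrho'=(r'+\epsilon)^\theta$. We may assume $v\neq0$. After possibly exchanging $x$ and $x'$, we obtain
\[
|v|^2\le|w(x')-w(y)|^2(1-t^\theta),\qquad t:=\frac{r+\epsilon}{r'+\epsilon}<1 .
\]
By convexity, $t^{\theta-1}\ge1+(1-\theta)(1-t)$. This is equivalent to
\[
1-t^\theta\le(1-t)\big(1-(1-\theta)t\big).
\]
Moreover $1-t\le|x-x'|/(r'+\epsilon)$. Therefore
\begin{equation}\label{eq:key}
\Psi(x,x')\le D\,\frac{|w(x')-w(y)|^2}{r'+\epsilon}\Big(1-(1-\theta)\frac{r+\epsilon}{r'+\epsilon}\Big).
\end{equation}
The right-hand side is at most $R\omega^2/\epsilon$, so $S<\infty$.

If $r'+\epsilon\ge(1-\theta)D$, then \eqref{eq:key} gives $\Psi(x,x')\le\omega^2/(1-\theta)$. Otherwise $r<r'<D$. In that case $y\in G$ and $\min\{d(x'),d(y)\}\ge D-r$, so \eqref{eq:key} gives
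\[
\Psi(x,x')\le\frac{D}{D-r}\,S\,\Big(1-\frac{r+\epsilon}D\Big)=\Big(1-\frac{\epsilon}{D-r}\Big)S\le\Big(1-\frac\epsilon R\Big)S .
\]
Taking the supremum and using $S<\infty$, we conclude that
\[
S\le S_0:=\max\{C_1,\omega^2/(1-\theta)\}.
\]

\textbf{Step 3: The limit.} By Step 2 and the Arzel\`a--Ascoli theorem, a sequence $u_\epsilon$ with $\epsilon\to0$ converges a.e.\ and boundedly in $B$ to a map $w$ satisfying \eqref{eq:half}. Extend $w$ by $u$ outside $B$, and fix a ball $B'$ with $B\Subset B'\Subset\Omega$. We pass to the limit in $F_\epsilon(u_\epsilon)\le F_\epsilon(u)=0$, using Fatou's lemma on $B'\times B'$ and dominated convergence elsewhere. This gives
\[
\iint\big(|\dxy w|^p-|\dxy u|^p\big)K\le0 .
\]
In particular $w\in W^{s,p}(B')$, so $w-u$ is a test function. Now \eqref{eq:min} yields $w=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Apply Lemma \ref{lem:half}(i) with $B=B_{2r}(x_0)$.
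\end{proof}

\section{Higher differentiability}\label{sec:diff}
We need \eqref{eq:DKLN} without the restriction $\alpha<\gamma_*$.

\begin{lemma}\label{lem:inner}
Every weak solution belongs to $W^{\alpha,p}_\loc(\Omega)$ for all $\alpha\in(0,s+\frac2p)$.
\end{lemma}
\begin{proof}
Let $u$ be normalized, and let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_{3/2}$. For small $z\in\R^n$, the map $\Phi_z(x)=x+\zeta(x)z$ is a diffeomorphism. Denote its inverse by $\Theta_z$, and put $J_z=\det D\Theta_z$ and $\psi_z=u\circ\Phi_z-u$. Define
\begin{align*}
H(x,t)&=\int_{\R^n\setminus B_4}\big(|t-u(y)|^p-|u(y)|^p\big)K(x-y)\,dy,\\
g(z)&=[u\circ\Phi_z]^p_{W^{s,p}(B_4)}+2\int_{B_2}H(x,u(\Phi_z(x)))\,dx .
\end{align*}
By \eqref{eq:min}, $[\psi_z]^p_{W^{s,p}(\R^n)}\le c(g(z)-g(0))$. A change of variables gives
\begin{align*}
g(z)={}&\int_{B_4}\int_{B_4}|\dxy u|^pK(\Theta_z(x)-\Theta_z(y))J_z(x)J_z(y)\,dx\,dy\\
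&+2\int_{B_2}H(\Theta_z(x),u(x))J_z(x)\,dx .
\end{align*}
The vector $(\Theta_z(x)-\Theta_z(y))/|x-y|$ has length in $[\frac12,2]$, and its derivatives in $z$ are bounded uniformly in $x\ne y$. Also $H$ is smooth in $x\in B_2$, uniformly for bounded $t$. Hence $g$ is of class $C^2$ near $0$.

As $g$ has a minimum at $0$, we get $[\psi_z]_{W^{s,p}(\R^n)}\le C|z|^{2/p}$. On $B_1$ we have $\delta_z\psi_z=\delta_z^2u$. Lemma \ref{lem:emb}(1) therefore gives $\|\delta_z^2u\|_{L^p(B_1)}\le C|z|^{s+2/p}$, and Lemma \ref{lem:emb}(2) applies.
\end{proof}

\begin{lemma}\label{lem:cordes}
Under condition \textup{(b)} of Theorem \ref{thm:full}, every weak solution belongs to $W^{1,q}_\loc(\Omega)$ for all $q\in[2,q_p)$.
\end{lemma}
\begin{proof}
Let $u$ be normalized.

\textbf{Step 1:} We claim that there is $\gamma_0\ge0$ with
\begin{equation}\label{eq:gamma0}
|\dxy u|\le C|x-y|^{\gamma_0}\ \text{ in }B_4,\qquad\nu:=\gamma_0(p-2)+2-sp>0 .
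\end{equation}
Put $\tau=1-\frac2p$, so that $\frac2{q_p}=1-\sqrt{1-\tau^2}$. Since $\tau\sqrt{1-\tau^2}\le\frac12$, condition (b) implies
\[
s<\frac n4-\frac{n-2}2\tau .
\]
If $n\ge4$, then (b) also holds with $4$ in place of $n$. Thus $s<1-\tau=\frac2p$, and $\gamma_0=0$ works. If $n\le3$, then Lemma \ref{lem:inner} and Morrey's embedding allow $\gamma_0=\max\{0,\alpha-\frac np\}$ for any $\alpha<s+\frac2p$. As $\alpha\to s+\frac2p$,
\[
\nu\ge\Big(\alpha-\frac np\Big)(p-2)+2-sp\longrightarrow2-2s-(n-2)\tau>0 .
\]

\textbf{Step 2:} Let $|z|\le\frac14$, $v=\delta_zu$, $1\le r<r'\le\frac32$ and $\rho\le\frac12(r'-r)$. Choose $\eta\in C_c^\infty(B_{(r+r')/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le c/(r'-r)$. We subtract \eqref{eq:loc} from its translate by $z$ and test with $\eta^2A_q(v)$. This is admissible since $u$ is bounded in $B_4$.

In Lemma \ref{lem:alg} we have $\cM\le C|x-y|^{\gamma_0(p-2)}$ by \eqref{eq:gamma0}. By Lemma \ref{lem:loc},
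\[
\delta_z[T_\rho(\cdot,u)]\cdot v\ge\lambda|v|^2-C\rho^{-sp-2}|z||v| .
\]
Together with Young's inequality, these bounds yield
\[
\int_{B_r}|v|^q\,dx\le\frac{C\rho^\nu}{(r'-r)^2}\int_{B_{r'}}|v|^q\,dx+C\rho^{-q(sp+2)}|z|^q .
\]
Take $\rho=\epsilon(r'-r)^{1+2/\nu}$ with $\epsilon$ so small that the first coefficient is at most $\frac12$. Lemma \ref{lem:iter} gives $\|\delta_zu\|_{L^q(B_1)}\le C|z|$.
\end{proof}

\section{The case $sp<p-2$}\label{sec:low}
Throughout this section $sp<p-2$. With $\beta=\frac{sp+1}{p-1}$, this is equivalent to $\gamma_*<\beta<1$.

\subsection{From H\"older to gradient regularity}

\begin{lemma}\label{lem:boot}
Let $u$ be a weak solution with $u\in C^\gamma_\loc(\Omega')$ for an open set $\Omega'\subset\Omega$ and some $\gamma\in(\gamma_*,1)$. Then $u\in C^{1,\alpha_p}_\loc(\Omega')$. If $p$ is even, then $u\in C^\infty(\Omega')$.
\end{lemma}
\begin{proof}
Let $u$ be normalized with $u\in C^\gamma(B_4)$. As $\gamma(p-1)>sp$, equation \eqref{eq:loc} holds pointwise, with an absolutely convergent integral:
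\begin{equation}\label{eq:point}
T_\rho(x,u(x))=\int_{\R^n}A(\delta_hu(x))K_\rho(h)\,dh\qquad\text{for }x\in B_2,\ \rho\in(0,1] .
\end{equation}
Below, $|z|\le\frac14$, $1\le r<r'\le\frac32$ and $\rho=\epsilon(r'-r)$, where $\epsilon\in(0,1)$ will be small.

\textbf{Step 1: Lipschitz continuity.} Subtract \eqref{eq:point} at $x$ and $x+z$, where $x\in B_r$. Since $|\delta_z[A(\delta_hu)]|\le C|h|^{\gamma(p-2)}|\delta_h\delta_zu|$, Lemma \ref{lem:loc} gives
\[
\lambda\|\delta_zu\|_{L^\infty(B_r)}\le C\rho^{\gamma(p-2)-sp}\|\delta_zu\|_{L^\infty(B_{r'})}+C\rho^{-sp-2}|z| .
\]
The first exponent of $\rho$ is positive. For small $\epsilon$, Lemma \ref{lem:iter} shows that $u$ is Lipschitz in $B_1$.

\textbf{Step 2: H\"older continuity of $\nabla u$.} We may now assume that $u$ is Lipschitz in $B_4$. Put $\nu=p-2-sp>0$. As $|h|^{p-2}K_\rho(h)$ is integrable, we can differentiate \eqref{eq:point} at almost every point:
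\begin{equation}\label{eq:diff}
D_tT_\rho(\cdot,u)\nabla u+D_xT_\rho(\cdot,u)=\int_{\R^n}DA(\delta_hu)\,\delta_h\nabla u\,K_\rho(h)\,dh .
\end{equation}
Suppose that $|\dxy\nabla u|\le C|x-y|^\alpha$ in $B_4$ for some $\alpha\in[0,\alpha_p)$. This holds for $\alpha=0$. Let $\alpha'=\min\{\alpha_p,\alpha+\frac\nu2\}$ and $\mu=\alpha'/\alpha_p\in[\alpha,1]$. Then
\[
|\delta_z\delta_hu|\le C\min\{|z||h|^\alpha,|z|^\alpha|h|\}\le C|z|^\mu|h|^{1+\alpha-\mu}.
\]
By Lemma \ref{lem:elem}(4), for $|h|\le1$,
\[
|\delta_z[DA(\delta_hu)]|\,|\delta_h\nabla u|\le C|z|^{\alpha'}|h|^{p-2+\alpha-\alpha'} .
\]
This is integrable against $K_\rho$, since $\alpha'-\alpha<\nu$. Apply $\delta_z$ to \eqref{eq:diff} and note that $D_tT_\rho\ge\lambda$ by \eqref{eq:mono}. We obtain
\begin{equation}\label{eq:absorb}
\lambda\|\delta_z\nabla u\|_{L^\infty(B_r)}\le C\rho^{\nu}\|\delta_z\nabla u\|_{L^\infty(B_{r'})}+C\rho^{-sp-2}|z|^{\alpha'} .
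\end{equation}
Lemma \ref{lem:iter} gives $\nabla u\in C^{0,\alpha'}(B_1)$. After finitely many repetitions we reach $\alpha_p$.

\textbf{Step 3: Even $p$.} Now $\alpha_p=1$, and $A$ is a homogeneous polynomial of degree $p-1$. Suppose $u\in C^{k,1}(B_4)$ with $k\ge1$. Each $\delta_h\nabla^ju$ with $j\le k$ is of size $O(|h|)$ and is Lipschitz in $x$, uniformly in $h$. So any $(p-1)$-linear expression in these quantities has Lipschitz constant $O(|h|^{p-2})$, which is integrable against $K_\rho$.

We may therefore differentiate \eqref{eq:point} $k+1$ times. For a derivative $v$ of $u$ of order $k+1$, this gives
\[
D_tT_\rho(\cdot,u)v=\int_{\R^n}DA(\delta_hu)\,\delta_hv\,K_\rho(h)\,dh+F_\rho\qquad\text{a.e.\ in }B_2 .
\]
Here $F_\rho$ contains only derivatives of $u$ of order at most $k$, and its Lipschitz constant is at most $C\rho^{-sp-k-2}$. Since $u\in C^{1,1}$, we also have $|\delta_z[DA(\delta_hu)]|\le C|z||h|^{p-2}$. Thus \eqref{eq:absorb} holds for $v$, with last term $C\rho^{-sp-k-2}|z|$. Hence $u\in C^{k+1,1}$ near the origin, and induction completes the proof.
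\end{proof}

\subsection{Excess decay}
Let $u$ be normalized. We use an excess whose tail decays one order faster than usual. Put $\cE(x_0,r)=\inf_{t\in\R^N}\cE(x_0,r;t)$, where
\[
\cE(x_0,r;t)=\Big(\fint_{B_r(x_0)}|u-t|^p\,dx\Big)^{\frac1p}+\Big(r^{sp+1}\int_{\R^n\setminus B_r(x_0)}\frac{|u(y)-t|^{p-1}}{|y-x_0|^{n+sp+1}}\,dy\Big)^{\frac1{p-1}} .
\]
Note that $\cE(x_0,r;t)$ is Lipschitz in $t$ with constant $c(n,p)$.

\begin{lemma}\label{lem:excess}
Let $x_0\in B_1$, $r\in(0,1]$ and $B=B_{r/4}(x_0)$. The following hold with $c=c(n,p)$.
\begin{enumerate}
\item For all $t\in\R^N$ and $\kappa\in(0,\frac14]$,
\[
\cE(x_0,\kappa r)\le c\kappa^\beta\cE(x_0,r)+c\kappa^{-n}\Big(\fint_B|u-t|^p\,dx\Big)^{1/p}.
\]
\item There is $t\in\R^N$ such that
\[
r^{sp-n}[u]^p_{W^{s,p}(B)}+\frac1s\fint_B|u-t|^p\,dx+\Lambda r^{sp}\fint_B|u-t|^2\,dx\le c\,\cE(x_0,r)^p .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
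(1) Let $Q=(\fint_B|u-t|^p\,dx)^{1/p}$. For every $t'$ we have $|t-t'|\le Q+c\,\cE(x_0,r;t')$. Hence $\cE(x_0,r;t)\le c\,\cE(x_0,r)+cQ$. In $\cE(x_0,\kappa r;t)$, the integrals over subsets of $B$ contribute at most $c\kappa^{-n}Q$. The integral over $\R^n\setminus B$ contributes at most $c\kappa^\beta\cE(x_0,r;t)$.

(2) Choose $\eta\in C_c^\infty(B_{r/2}(x_0))$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\le c/r$. Let $t=\int\eta^pu\,dx/\int\eta^p\,dx$ and $\psi=\eta^p(u-t)$. Then $\int\psi\,dx=0$ and $\cE(x_0,r;t)\le c\,\cE(x_0,r)$. With
\[
T(x,\tau)=\int_{\R^n\setminus B_r(x_0)}A(\tau-u(y))K(x-y)\,dy,
\]
the equation and $\int\psi\,dx=0$ give
\[
\iint_{B_r(x_0)^2}A(\dxy u)\cdot\dxy\psi\,K+2\int\big(T(x,u(x))-T(x_0,t)\big)\cdot\psi\,dx=0 .
\]
For $\eta(x)\ge\eta(y)$ we have $\dxy\psi=\eta(x)^p\dxy u+(u(y)-t)\dxy\eta^p$. Young's inequality yields
\[
A(\dxy u)\cdot\dxy\psi\ge\tfrac12\eta(x)^p|\dxy u|^p-c|\dxy\eta|^p|u(y)-t|^p .
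\]
As $p-sp>2$, the first integral is at least $\frac12[u]^p_{W^{s,p}(B)}-cr^{n-sp}\cE(x_0,r)^p$.

For $x\in B_{r/2}(x_0)$, Lemma \ref{lem:elem}(2) gives
\begin{align*}
&\big(T(x,u(x))-T(x,t)\big)\cdot(u(x)-t)\\
&\quad\ge\frac1c\int_{\R^n\setminus B_r(x_0)}\big(|u(x)-t|^p+|t-u(y)|^{p-2}|u(x)-t|^2\big)K(x-y)\,dy\\
&\quad\ge\frac1c\Big(\frac{r^{-sp}}s|u(x)-t|^p+\Lambda|u(x)-t|^2\Big).
\end{align*}
Finally, the mean value theorem applied to $K$ gives
\[
|T(x,t)-T(x_0,t)|\le cr^{-sp}\cE(x_0,r)^{p-1},
\]
while $\int|\psi|\,dx\le cr^n\cE(x_0,r)$. Combining these estimates proves (2).
\end{proof}

\begin{lemma}\label{lem:eps}
Let $u$ be normalized.
\begin{enumerate}
\item There is $s_1=s_1(n,p)>0$ such that $u\in C^{1/p}(B_{1/2})$ if $s<s_1$.
\item For $\gamma\in(\gamma_*,\beta)$ there is $\epsilon=\epsilon(n,s,p,\gamma)>0$ with the following property. If $x_0\in B_{1/2}$, $r\in(0,1]$ and
\begin{equation}\label{eq:small}
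\cE(x_0,r)^{p-2}\le\epsilon\Lambda r^{sp},
\end{equation}
then $u$ is of class $C^\gamma$ in a neighborhood of $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\beta\ge\frac1{p-1}$, Lemma \ref{lem:excess} gives
\[
\cE(x_0,\kappa r)\le c\big(\kappa^{1/(p-1)}+\kappa^{-n}s^{1/p}\big)\cE(x_0,r).
\]
Choose first $\kappa$ and then $s_1$, depending only on $n$ and $p$, so that the factor is at most $\kappa^{1/p}$. Iteration and Campanato's theorem give the claim.

(2) The embedding $W^{s,p}(B)\subset L^p(B)$ is compact. By scaling, for every $\vartheta>0$ there is $c_\vartheta$ such that
\[
\Big(\fint_B|g|^p\,dx\Big)^{1/p}\le\vartheta r^{s-n/p}[g]_{W^{s,p}(B)}+c_\vartheta\Big(\fint_B|g|^2\,dx\Big)^{1/2}
\]
for $B=B_{r/4}(x_0)$. We apply this to $g=|u-t|$. By Lemma \ref{lem:excess} and \eqref{eq:small},
\[
\cE(x_0,\kappa r)\le c\big(\kappa^\beta+\kappa^{-n}\vartheta+\kappa^{-n}c_\vartheta\epsilon^{1/2}\big)\cE(x_0,r).
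\]
Choose $\kappa$, $\vartheta$ and $\epsilon$, in this order, so that the factor is at most $\kappa^\gamma$. As $\gamma(p-2)>sp$, condition \eqref{eq:small} is inherited by the radius $\kappa r$. Hence $\cE(x_0,\kappa^jr)\le\kappa^{j\gamma}\cE(x_0,r)$ for all $j$.

For $x\in B_{r/2}(x_0)$ we have $\cE(x,r/2)\le c\,\cE(x_0,r)$. After decreasing $\epsilon$, the same decay therefore holds at all these points, and Campanato's theorem applies.
\end{proof}

We can now prove our principal result.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $s_0=\min\{s_1,(p-2)/p^2\}$. Each of (a), (b), (c) implies $sp<p-2$. By Lemma \ref{lem:boot}, it suffices to show $u\in C^\gamma_\loc(\Omega)$ for some $\gamma>\gamma_*$.

\textbf{In case of (a):} Lemma \ref{lem:half}(ii) gives $\gamma=\frac12$. We have $\gamma_*<\frac12$ because $2sp<p-2n\le p-2$.

\textbf{In case of (b):} The condition reads $\gamma_*<1-\frac n{q_p}$. Choose $q\in[2,q_p)$ with $\gamma:=1-\frac nq>\gamma_*$, and use Lemma \ref{lem:cordes} with Morrey's embedding.

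\textbf{In case of (c):} Lemma \ref{lem:eps}(1) gives $\gamma=\frac1p>\gamma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial} for $sp<p-2$]
Let $\Sigma$ be the set of points that have no neighborhood on which $u$ is H\"older continuous with an exponent larger than $\gamma_*$. It is relatively closed, and Lemma \ref{lem:boot} gives the stated regularity outside $\Sigma$. It remains to estimate the dimension of $\Sigma\cap B_{1/2}$ for normalized $u$.

Fix $\gamma_*<\gamma<\alpha<s+\frac2p$ with $\gamma<\beta$, and note that $s+\frac2p<1$. Let $d=n-(\alpha-\gamma)p$. By Lemma \ref{lem:inner}, the function
\[
g(x)=\int_{B_1}|\dxy u|^p|x-y|^{-n-\alpha p}\,dy
\]
belongs to $L^1(B_1)$. By the standard density theorem,
\[
\limsup_{r\to0}r^{-d}\int_{B_r(x_0)}g\,dx<\infty
\]
for $\mathcal H^d$-almost every $x_0\in B_{1/2}$ if $d>0$, and for every $x_0$ if $d\le0$. At such a point, for small $r$,
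\[
\fint_{B_r(x_0)}|u-(u)_{B_r(x_0)}|^p\,dx\le cr^{\alpha p-n}\int_{B_r(x_0)}g\,dx\le Cr^{\gamma p}.
\]
Iterating Lemma \ref{lem:excess}(1) with $c\kappa^\beta\le\frac12\kappa^\gamma$ yields $\cE(x_0,\kappa^j)\le C\kappa^{j\gamma}$. Thus \eqref{eq:small} holds for $r=\kappa^j$ with $j$ large, and $x_0\notin\Sigma$. As $\alpha\to s+\frac2p$ and $\gamma\to\gamma_*$, the number $d$ tends to $n-2+2\gamma_*$.
\end{proof}

\section{The case $sp>p-2$}\label{sec:high}
In this section we write
\[
\varsigma=s+\frac2p>1,\qquad\sigma=sp+2-p=p(\varsigma-1)\in(0,2).
\]
By Lemma \ref{lem:inner}, weak solutions belong to $W^{1,p}_\loc(\Omega)$. For $\mu\ge1$ we use the norms
\[
\cN_\mu(g;B)=\Big(\fint_B|g|^2\,dx\Big)^{1/2}+\Big(\mu^{2-p}\fint_B|g|^p\,dx\Big)^{1/p}.
\]
The next lemma treats together the two situations in which the system is almost linear.

\begin{lemma}\label{lem:blow}
Let $p_0\ge2$, $0<\alpha<s+\frac2{p_0}-1$ and $L\ge1$. There is $\epsilon=\epsilon(n,N,s,p_0,\alpha,L)>0$ with the following property. Let $\xi\in\R^{N\times n}$, $\mu=1+|\xi|$ and $R\ge1/\epsilon$. Assume that
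\[
\text{either}\quad p_0=2<p\le2+\epsilon,\qquad\text{or}\quad p=p_0>2\ \text{ and }\ |\xi|\ge1/\epsilon .
\]
Let $u(x)=\xi x+w(x)$ belong to $W^{1,p}(B_{3R})$ and solve $\cA_Ru=f$ in $B_R$, where $f\in W^{1,2}(B_R)$. Suppose that
\[
|\nabla f|\le\epsilon(1+|\nabla w|)\ \text{ in }B_R,\qquad\cN_\mu(\nabla w;B_r)\le Lr^\alpha\ \text{ for }1\le r\le3R .
\]
Then $\cN_\mu\big(\nabla w-(\nabla w)_{B_1};B_{1/2}\big)\le\frac14$.
\end{lemma}
\begin{proof}
Suppose that the conclusion fails along a sequence $\epsilon\to0$. We suppress the index and pass to subsequences freely. Constants $C$ are independent of the index. We may assume that $(w)_{B_1}=0$ and that $\sigma-\alpha p$ is bounded below by a positive number. For $|h|\le1$ and $1\le\varrho\le2R$, the hypothesis and Poincar\'e's inequality give
\begin{equation}\label{eq:growth}
\cN_\mu(w;B_\varrho)\le C\varrho^{1+\alpha},\qquad\cN_\mu(\delta_hw;B_\varrho)\le C|h|\varrho^\alpha .
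\end{equation}
Let $0<|z|\le\frac18$ and $v=\delta_zw$, so that $\dxy\delta_zu=\dxy v$. With $a$ and $\cM$ as in Lemma \ref{lem:alg},
\begin{equation}\label{eq:deq}
\frac12\iint a\cdot\dxy\psi\,K_R=\int\delta_zf\cdot\psi\,dx
\end{equation}
for test functions $\psi$ supported in $B_{R-1}$. Moreover,
\begin{equation}\label{eq:M}
\cM\le C\big(\mu|x-y|+|\dxy w|+|\dxy v|\big)^{p-2}.
\end{equation}

\textbf{Step 1: Compactness.} Fix $r\ge2$ and a cut-off function $\eta\in C_c^\infty(B_{r+1})$ with $\eta=1$ on $B_r$. We test \eqref{eq:deq} with $\eta^2v$ and use Lemma \ref{lem:alg} with $q=2$. The right-hand side of \eqref{eq:deq} is at most $C|z|^2$. By \eqref{eq:growth}, \eqref{eq:M} and H\"older's inequality, the region $\varrho\le|x-y|\le2\varrho$ contributes to $\iint\cM W^2|\dxy\eta|^2K_R$ at most
\[
C\mu^{p-2}|z|^2\varrho^{p-sp}\quad\text{if }\varrho\le1,\qquad C\mu^{p-2}|z|^2\varrho^{\alpha p-\sigma}\quad\text{if }\varrho\ge1 .
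\]
Both bounds are summable over dyadic $\varrho$. Put $t=8|z|$ and $y=x+h$, and keep only $|h|<t$ on the left-hand side. Since $2+sp=\varsigma p$,
\begin{equation}\label{eq:energy}
\int_{B_r}\fint_{B_t}|\delta_hv|^p\,dh\,dx\le\int_{B_r}\fint_{B_t}\cM|\delta_hv|^2\,dh\,dx\le C\mu^{p-2}t^{\varsigma p}.
\end{equation}
We have $|\xi h|^{p-2}\le C(\cM+|\delta_hw|^{p-2})$ and $\varsigma p\ge p-2+2\varsigma$. So \eqref{eq:energy}, \eqref{eq:growth} and H\"older's inequality give
\begin{equation}\label{eq:energy2}
\int_{B_r}\fint_{B_t}|\xi h|^{p-2}|\delta_hv|^2\,dh\,dx\le C\mu^{p-2}t^{p-2+2\varsigma}.
\end{equation}
Let $e$ be a unit vector that maximizes $|\xi e|$. Then $|\xi h|\ge|\xi|t/c(n)$ on $B_{t/4}(te/2)$. We average the identity
\begin{equation}\label{eq:cone}
\delta_zv(x+h)=\delta_{h+z}v(x)-\delta_hv(x)
\end{equation}
over $h\in B_{t/8}(te/2)$. This gives
\[
\|\delta_z^2w\|_{L^2(B_{r-1})}+\mu^{\frac{2-p}p}\|\delta_z^2w\|_{L^p(B_{r-1})}\le C|z|^\varsigma .
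\]
Here the second term is bounded by \eqref{eq:energy}. The first is bounded by \eqref{eq:energy2} if $|\xi|\ge1$, and by the second term otherwise.

We now use Lemma \ref{lem:emb}(2) and the compact Sobolev embeddings. They show that $w$ converges to some $\bar w$, almost everywhere and in $W^{1,q}_\loc(\R^n)$ for some $q>2$. If $p_0>2$, they also show that $\mu^{(2-p)/p}\nabla w$ is precompact in $L^p_\loc$. It then tends to zero, because $\mu\to\infty$. In both cases we reach a contradiction once $\bar w$ is shown to be affine.

\textbf{Step 2: The limit system.} Fix $z$ and $\psi\in C_c^\infty(\R^n)$, and let $\bar v=\delta_z\bar w$. If $\mu\to\infty$, we may assume $\xi/\mu\to\bar\xi$ with $|\bar\xi|=1$. Define $P(h)=DA(\bar\xi h)$ if $p_0>2$, and $P(h)=\mathrm{Id}$ if $p_0=2$. We claim that
\[
\mu^{2-p}a\to P(x-y)\dxy\bar v\qquad\text{for a.e.\ }(x,y).
\]
If $\mu\to\infty$, this follows from
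\[
\mu^{2-p}a=\int_0^1DA\big(\mu^{-1}(\dxy u+\tau\dxy v)\big)\,d\tau\;\dxy v,
\]
since $\bar\xi(x-y)\ne0$ almost everywhere. If $\mu$ stays bounded, then $p\to2$ and $A$ tends locally uniformly to the identity.

As in Step 1, the region $\varrho\le|x-y|\le2\varrho$ contributes to $\mu^{2-p}\iint|a||\dxy\psi|K_R$ at most $C\min\{\varrho^{p-sp},\varrho^{\alpha(p-1)-\sigma}\}$. On bounded sets, $\mu^{2-p}a$ is bounded in $L^{p/(p-1)}$ and hence uniformly integrable. Vitali's theorem and \eqref{eq:deq} give
\begin{equation}\label{eq:limit}
\iint P(x-y)\dxy\bar v\cdot\dxy\psi\,K=0 .
\end{equation}
From now on $K$ and $\sigma$ correspond to $p_0$.

\textbf{Step 3: Liouville property.} The symmetric matrix $P(h)$ is comparable to $m(h)\mathrm{Id}$, where $m(h)=|\bar\xi h|^{p_0-2}$ if $p_0>2$ and $m=1$ if $p_0=2$. In particular $m(h)K(h)\le|h|^{-n-\sigma}$.

Suppose that $g\in W^{1,2}_\loc(\R^n)$ solves \eqref{eq:limit} and satisfies $\int_{B_r}|g|^2\,dx\le Cr^b$ for $r\ge1$, where $b<n+\sigma$. Test with $\eta^2g$, where $\eta$ is a standard cut-off function between $B_{2r}$ and $B_{4r}$. The computation of Lemma \ref{lem:alg} gives
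\[
\int_{B_{2r}}\int_{B_1}m(h)|\delta_hg|^2K(h)\,dh\,dx\le Cr^{-\sigma}\int_{\R^n}\frac{|g(x)|^2\,dx}{(1+|x|/r)^{n+\sigma}}\le Cr^{b-\sigma}.
\]
Averaging \eqref{eq:cone} as before, we get $\int_{B_r}|\delta_{z'}g|^2\,dx\le C(z')r^{b-\sigma}$ for $|z'|\le\frac18$. The map $\delta_{z'}g$ again solves \eqref{eq:limit}.

We start from $g=\bar v$ and $b=n+2\alpha$. After finitely many steps the exponent is negative. So all differences of $\bar w$ of some fixed order, with small increments, vanish, and $\bar w$ is a polynomial. By \eqref{eq:growth} and $\alpha<1$, it is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near} and of Theorem \ref{thm:partial} for $sp>p-2$]
We take $p_0=2$ for Theorem \ref{thm:near} and $p_0=p$ for Theorem \ref{thm:partial}. Let $\epsilon$ be given by Lemma \ref{lem:blow} for the constant $L=L(n,\alpha)$ found below. In the first case, choose $\epsilon_0\le\epsilon$ so small that $\alpha p<\sigma$ for $p<2+\epsilon_0$.

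Let $u$ be normalized. By Lemma \ref{lem:loc}, $\cA_1u=f$ in $B_2$, where $f=-T_1(\cdot,u)$ satisfies $|\nabla f|\le C(1+|\nabla u|)$.

\textbf{Step 1: Iteration.} Let $x_0\in B_1$, $\xi_0\in\R^{N\times n}$, $d_0>0$ and $r_0\in(0,1)$ satisfy
\begin{gather}
\Big(\fint_{B_r(x_0)}|\nabla u-\xi_0|^p\,dx\Big)^{1/p}\le\frac{d_0}2\Big(\frac r{r_0}\Big)^\alpha\quad\text{for }r_0\le r\le3,\label{eq:H1}\\
r_0+r_0^\sigma d_0^{1-p}(1+|\xi_0|+d_0)\le\epsilon_1 .\label{eq:H2}
\end{gather}
If $p_0>2$, assume also $d_0\le\epsilon_1|\xi_0|$. Here $\epsilon_1>0$ is small, depending on $\epsilon$ and $u$. Define
\[
r_j=2^{-j}r_0,\qquad d_j=2^{-j\alpha}d_0,\qquad\xi_{j+1}=(\nabla u)_{B_{r_j}(x_0)},\qquad\mu_j=1+\frac{|\xi_j|}{d_j}.
\]
We claim that
\begin{equation}\label{eq:claim}
\cN_{\mu_j}(\nabla u-\xi_j;B_{r_j}(x_0))\le d_j\qquad\text{for all }j\ge0 .
\end{equation}
For $j=0$ this follows from \eqref{eq:H1}. Assume it up to the index $j$. For $i\le j$ we then have $|\xi_{i+1}-\xi_i|\le d_i$. Hence $|\xi_j-\xi_i|\le c(\alpha)d_i$ and $\mu_i\le c(\alpha)\mu_j$. Together with \eqref{eq:H1}, this yields
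\[
\cN_{\mu_j}(\nabla u-\xi_j;B_r(x_0))\le L(n,\alpha)\,d_j(r/r_j)^\alpha\qquad\text{for }r_j\le r\le3 .
\]
Let $R=1/r_j$ and $\xi=\xi_j/d_j$, and write $u(x_0+r_jx)/(d_jr_j)=\xi x+w(x)$. This map solves the equation of Lemma \ref{lem:blow} with a right-hand side $\tilde f$. Since $\alpha(p-1)<\sigma$, \eqref{eq:H2} gives
\[
|\nabla\tilde f|\le Cr_j^\sigma d_j^{1-p}(1+|\xi_j|+d_j|\nabla w|)\le C\epsilon_1(1+|\nabla w|).
\]
If $p_0>2$, then also $|\xi|\ge\epsilon_1^{-1}-c(\alpha)$. For small $\epsilon_1$, independent of $j$, Lemma \ref{lem:blow} therefore gives
\[
\cN_{\mu_j}(\nabla u-\xi_{j+1};B_{r_{j+1}}(x_0))\le d_j/4 .
\]
Since $\mu_{j+1}\ge\max\{1,\mu_j-1\}\ge\mu_j/2$, we have $\cN_{\mu_{j+1}}\le2\cN_{\mu_j}$. This proves \eqref{eq:claim} for $j+1$.

By Campanato's theorem, $\nabla u$ is of class $C^\alpha$ near the origin if the hypotheses of Step 1 hold for all $x_0$ near the origin with the same $\xi_0,d_0,r_0$.

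\textbf{Step 2: Theorem \ref{thm:near}.} Take $\xi_0=0$ and $r_0$ with $r_0+2r_0^\sigma\le\epsilon_1$. Then take $d_0\ge1$ so large that \eqref{eq:H1} holds for all $x_0\in B_1$. Condition \eqref{eq:H2} holds because $p>2$.

\textbf{Step 3: Theorem \ref{thm:partial}.} Let $\Sigma$ be the complement in $\Omega$ of the largest open set on which $u$ is locally of class $C^{1,\alpha}$. Suppose that the origin is an $L^p$-Lebesgue point of $\nabla u$ with value $\xi_0\ne0$, and take $d_0=\epsilon_1|\xi_0|$. The averages $\fint_{B_r}|\nabla u-\xi_0|^p\,dx$ are bounded for $r\le4$ and tend to zero with $r$. Hence \eqref{eq:H1} and \eqref{eq:H2} hold for all $x_0\in B_{r_0}$ once $r_0$ is small, and $0\notin\Sigma$.

It follows that $\nabla u=0$ a.e.\ on $\Sigma$. If $\Sigma$ contained a ball, then $u$ would be constant on it, contradicting the definition of $\Sigma$. So $\Sigma$ is nowhere dense.
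\end{proof}

\end{document}
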